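\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\SC}{\mathrm{sc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\EE}{\mathcal{E}_{M'}(\tilde G)}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
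\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{The weighted fundamental lemma for Brylinski--Deligne covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We formulate Arthur's weighted fundamental lemma for a Brylinski--Deligne cover, of any degree, of an arbitrary unramified $p$-adic group, and we prove it when $p$ is large. The proof descends to Lie algebras, where it uses the standard and non-standard weighted fundamental lemmas recently established by Halleck-Dub\'e. As a result, the unramified weighted orbital integrals of the cover are expressed through the stabilised functions of linear groups.
\end{abstract}

\tableofcontents

\section{Introduction}
The Arthur--Selberg trace formula extends to finite central covers of reductive groups (see \cite{Li14} and its sequels), and the covers constructed by Brylinski and Deligne \cite{BD} have dual groups and L-groups \cite{We18}. The other basic requirement for a Langlands programme for these covers is a theory of endoscopy \cite[\S7.1]{GGW}. In particular, stabilising the whole trace formula calls for an analogue of Arthur's weighted fundamental lemma \cite[5.1]{Ar02} at almost every place.

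Such an analogue is known for Weil's metaplectic cover of $\Sp(2r)$: Li \cite{Li12} stated it and reduced it to the non-standard weighted fundamental lemma. For the Kazhdan--Patterson covers of $\GL(r)$, Mezo \cite{Me} compared trace formulas under an arithmetic restriction on the degree. Stable conjugacy for the higher covers of $\Sp(2r)$ is studied in \cite{Li20}, and depth-zero packets for tame covers in \cite{LZ}. For a general cover, however, we know of no statement of the weighted lemma. This article gives a statement and a proof, with no restriction on the group or on the degree.

Let $G$ be a reductive group over the integers of a $p$-adic field $F$, and $M$ a Levi subgroup. Let $\tilde G$ be an unramified Brylinski--Deligne cover of degree $n$. The dual group of $\tilde G$ is the Langlands dual of a linear group $G^\sharp$, and the endoscopic groups $M'$ of $\tilde M$ are those of $M^\sharp$. The difficulty is to say which conjugacy classes correspond, and how this depends on the endoscopic datum.

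Our answer uses pairs $(\eta,\kappa)$ of elements of finite order, with $\eta$ in a maximal torus $T$ of $G$ and $\kappa$ in the dual torus $\hat T$. The cover defines a Frobenius automorphism of the group $\D$ of such pairs, and a projection from $\D$ to the maximal torus of the dual group of $\tilde G$. The fibre over an endoscopic element $s$ is a torsor under the corresponding torsion subgroup of a maximal torus of $M'$. It gives a twisted form $M'^\natural$ of the variety $M'$. The coordinate $\eta$ defines the correspondence of classes, and the coordinate $\kappa$ defines the transfer factor $\Delta$.

Let $M'$ be elliptic, and let $r^{\tilde G}_{M'}(\gamma)$ be the endoscopic weighted orbital integral of the anti-genuine unit. Theorem \ref{thm:main} asserts that, for $p$ large and every $G$-regular $\gamma\in M'^\natural(F)$,
\[
 r^{\tilde G}_{M'}(\gamma)=\sum_{t\in\EE} i_{M'}(\tilde G,G[t])\; s^{G[t]}_{M'}(\gamma[t]),
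\]
where
\begin{itemize}
\item $\EE$ is a finite subset of $Z_{\hat M}^\Gamma/Z_{\hat G}^\Gamma$, formed with the dual groups of the \emph{linear} groups $M$ and $G$;
\item $G[t]$ is an elliptic endoscopic group of $\tilde G$ with Levi subgroup $M'$, and $s^{G[t]}_{M'}$ is Arthur's stabilised function;
\item $i_{M'}(\tilde G,G[t])$ is the inverse of an index of coroot lattices;
\item $\gamma\mapsto\gamma[t]$ is induced by $(\eta,\kappa)\mapsto(\eta,\kappa t)$.
\end{itemize}
The last three items are trivial for $M=G$, and our concern is the case $M\ne G$. For Weil's cover, $\gamma\mapsto\gamma[t]$ is the twist of order two discovered in \cite{Li12} (Example \ref{ex:mp}). For Kazhdan--Patterson covers, it produces a sum over central $n$-th roots of unity of the kind used by Mezo (Corollary \ref{cor:kp}). In general there are enough endoscopic data to recover each weighted orbital integral at an elliptic element of $\tilde M$ (Corollary \ref{cor:inv}).

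We define $\Delta$ on the stable classes that meet the hyperspecial subgroup, which are the only classes contributing to the lemma. We do not extend it to other elements or to ramified places, and we do not carry out the global stabilisation.

\paragraph{Method}
The plan is that of Li \cite{Li12}, itself modelled on Waldspurger \cite{Wa09}. One descends both sides along the topological Jordan decomposition and then applies two results on Lie algebras:
\begin{itemize}
\item the weighted fundamental lemma, due to Chaudouard and Laumon \cite{CL} in the split case and to Halleck-Dub\'e \cite{HD} in general;
\item its non-standard variant, conjectured in \cite{Wa09} and proved in \cite{HD}.
\end{itemize}
Our theorem depends on the preprint \cite{HD} through these two statements, which are recalled in \S\ref{sec:lie}.

For Weil's cover, the centralisers are matched by listing eigenvalues, and commuting elements have commuting lifts. Neither feature persists in general. After descent at $\eta$, the cover survives as a character of $G_\eta(F)$; this phenomenon already appears in \cite{FK,Li14}. We absorb the character into $\kappa$. Both sides are then governed by the roots $\alpha$ with $\alpha(\eta)=\kappa(\alpha^\vee)=1$, up to a rescaling that the non-standard lemma removes.

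Several devices are borrowed. Base points with regular reduction come from Kottwitz \cite{Ko99} and Ng\^o \cite{Ngo}, and twisted spaces with inner torsion from \cite{MW}. Measures adapted to coroot lattices are used in \cite{CL}; here they reduce the comparison of coefficients to one line. A symmetric treatment of $\eta$ and $\kappa$ occurs, for linear groups and another purpose, in \cite{GWZ}.

\paragraph{Organisation of the article}
Conventions are fixed in \S\ref{sec:not}. Endoscopy for the cover is set up in \S\ref{sec:endo}, and the theorem is stated in \S\ref{sec:state}. The results on Lie algebras are put into the required form in \S\ref{sec:lie}. We descend the data in \S\ref{sec:data} and the integrals in \S\ref{sec:desc}. The two sides are compared in \S\ref{sec:comp}, which ends with the two corollaries.

\section{Notation and conventions}\label{sec:not}
\paragraph{The field}
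Let $F$ be a finite extension of $\Q_p$, with ring of integers $\oo$ and residue field $\mathbb F_q$. Write $\Gamma\supset I$ for its Galois and inertia groups, and $\sigma\in\Gamma$ for a lift of the arithmetic Frobenius. Let $d:\Gamma\to\Gamma/I=\hat\Z$ be the projection, with $d(\sigma)=1$. Let $\U\subset F^\ur$ be the group of roots of unity of order prime to $p$. We identify it with $\bar{\mathbb F}_q^\times$, and we fix an embedding $\U\subset\C^\times$. Tensor products of lattices with $\U$ are written multiplicatively.

\paragraph{Reductive groups}
Let $G$ be a connected reductive group over $\oo$. Put $K=G(\oo)$ and $K^\ur=G(\oo^\ur)$. Fix a Borel pair over $\oo$, with torus $T$, root datum $(\X,\Phi,\Y,\Phi^\vee)$ and Weyl group $W$. Let $\phi$ be the action of $\sigma$ on the root datum. Thus $\Y\otimes\U\subset T(\oo^\ur)$ and $\X\otimes\U=\Hom(\Y,\U)\subset\hat T$. Fix a standard Levi subgroup $M$, with roots $\Phi_M$ and Weyl group $W_M$, and put $K_M=M(\oo)$.

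An element is \emph{$G$-regular} if its centraliser in $G$ is a maximal torus. The connected centraliser of $\eta$ is $G_\eta$. For $\eta$ in a maximal torus we put $\Phi_\eta=\{\alpha:\alpha(\eta)=1\}$. For a reductive $F$-group $L$, let $\nu_L:L(F^\ur)\to\pi_1(L)_I$ be the Kottwitz homomorphism \cite[\S7]{Ko97}. On a split torus it sends $y(a)$ to $\mathrm{val}(a)y$.

Let $S$ be a maximal $F$-torus of a reductive group. A \emph{subsystem} is a set $\Psi$ of roots of $S$ that is stable under its own reflections. For a $\Gamma$-stable subsystem, put
\[ \fa_\Psi=\{v\in (X_*(S)\otimes\R)^\Gamma:\ \alpha(v)=0\text{ for all }\alpha\in\Psi\}. \]
We call $\Psi$ \emph{unramified} if $I$ acts on $X_*(S)$ through the Weyl group $W(\Psi)$. A \emph{Levi subsystem} of $\Psi$ is the set of roots of $\Psi$ vanishing on some subspace of $(X_*(S)\otimes\R)^\Gamma$. If $\Psi$ is the root system of a group $L$, then $\fa_\Psi$ is the usual space $\fa_L$, and Levi subsystems correspond to Levi subgroups containing $S$.

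\paragraph{Coroot lattices}
Fix a Euclidean structure on $\Y\otimes\R$ invariant under $W$ and $\phi$. It induces the measures on all the spaces $\fa$ below. Let $L$ be an unramified group with a Levi subgroup $R$, and let $\fa^L_R$ be the orthogonal complement of $\fa_L$ in $\fa_R$. Define
\[ \Lambda^L_R\subset\fa^L_R \]
to be the orthogonal projection of the coroot lattice of $L$, and let $\lambda^L_R$ be its covolume. This lattice has a basis indexed by the Galois orbits of simple coroots outside $R$. Hence restriction to coroots gives an isomorphism
\begin{equation}\label{eq:Z}
 Z_{\hat R}^\Gamma/Z_{\hat L}^\Gamma\;\simeq\; Z^L_R:=\Hom(\Lambda^L_R,\C^\times).
\end{equation}
For $t\in Z^L_R$, we write $t(\alpha^\vee)$ for the value of $t$ on the projection of $\alpha^\vee$.

\paragraph{Measures and weights}
Hyperspecial subgroups have volume $1$. For a torus, the group of $\oo$-points of the connected N\'eron model has volume $1$. Let $L\supset R$ be defined over $\oo$, and let $S\subset R$ be a maximal $F$-torus. Since $H^1(F^\ur,S)=1$,
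\[ (S\backslash L)(F)=S(F^\ur)\backslash\{g\in L(F^\ur):\sigma(g)g^{-1}\in S(F^\ur)\}. \]
This is a finite union of $L(F)$-orbits, each carrying the quotient measure. The map $H^1(F,R)\to H^1(F,L)$ is injective, so these orbits are in bijection with the $R(F)$-orbits in $(S\backslash R)(F)$. We extend Arthur's weight $v^L_R$ \cite{Ar88b} to $(S\backslash L)(F)$ by setting $v^L_R(rx)=v^L_R(x)$ for $r\in R(F^\ur)$ and $x\in L(F)$.

\paragraph{The cover}
Fix a central extension of $G$ by $\mathbf K_2$ defined over $\oo$ \cite{BD,We16}. Let $Q$ be its quadratic form on $\Y$, and define $b:\Y\to\X$ by
\[ \langle b(y),y'\rangle=Q(y+y')-Q(y)-Q(y'). \]
The form $Q$ is invariant under $W$ and $\phi$, and $b(\alpha^\vee)=Q(\alpha^\vee)\alpha$.

Pushing out by the tame symbol gives a central extension $\breve G$ of $G(F^\ur)$ by $\U$, with an action of $\sigma$. It is the union, over the finite unramified extensions $F'/F$, of extensions of $G(F')$ by the multiplicative group of the residue field of $F'$. It has a $\sigma$-equivariant splitting $x\mapsto\underline x$ over $K^\ur$. By \cite[3.14]{BD},
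\begin{equation}\label{eq:comm}
 y'(a)^{-1}\,\underline{y(u)}\,y'(a)=u^{\mathrm{val}(a)\langle b(y),y'\rangle}\,\underline{y(u)}
 \qquad(y,y'\in\Y,\ u\in\U,\ a\in F^{\ur\times}).
\end{equation}
This formula fixes our sign convention for the symbol.

Let $n$ divide $q-1$, and put $\ell=(q-1)/n$. The $n$-fold cover $\tilde G$ is the push-out of $\breve G^\sigma$ along $\mathbb F_q^\times\to\mu_n$, $c\mapsto c^\ell$. We view functions on $\tilde G$ as functions on $\breve G^\sigma$. Such a function is \emph{genuine} if it transforms by $c^\ell$ under $c\in\mathbb F_q^\times$, and \emph{anti-genuine} if it transforms by $c^{-\ell}$. An element $\delta$ is \emph{good} if its centraliser in $G(F)$ centralises its lifts to $\tilde G$.

\paragraph{The residual characteristic}
Throughout, $p$ exceeds a constant depending only on the root datum of $G$, on $n$, and on the ramification index of $F$. Only finitely many root data occur below, and we require the following for all of them.
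\begin{itemize}
\item The prime $p$ divides neither the order of a finite group of automorphisms of the cocharacter lattice, nor the index of a finite-index subgroup of $\Lambda^L_R$ generated by projections of coroots.
\item The exponential is a bijection from topologically nilpotent to topologically unipotent elements \cite{Wa08}, and Kostant sections exist over $\oo$ \cite[\S1]{Ngo}.
\item The theorems quoted in \S\ref{sec:lie} and \S\ref{sec:stab} hold.
\end{itemize}
A cover defined over a number field satisfies all our hypotheses at almost all places.

\section{Endoscopy for covers}\label{sec:endo}
\subsection{The double torus}
Put $\Y^\sharp=\{y\in\Y:b(y)\in n\X\}$. Its dual lattice is $\X^\sharp=\X+\frac1n b(\Y)$. For $\alpha\in\Phi$, write
\[ Q(\alpha^\vee)/n=m_\alpha/n_\alpha \]
in lowest terms, with $n_\alpha>0$. The roots $\alpha^\sharp=\alpha/n_\alpha$ and the coroots $n_\alpha\alpha^\vee$ form a root datum on $(\X^\sharp,\Y^\sharp)$. With $\phi$, it defines the unramified group $G^\sharp$, whose dual is the dual group of $\tilde G$ \cite{We18}. For a subsystem $\Psi$ we put $\Psi^\sharp=\{\alpha^\sharp:\alpha\in\Psi\}$.

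The maps $y\mapsto(y,b(y)/n)$ and $\pi(y,x)=x-b(y)/n$ give an exact sequence of lattices
\[ 0\to\Y^\sharp\to\Y\oplus\X\xrightarrow{\ \pi\ }\X^\sharp\to0. \]
Tensoring with $\U$, we get
\[ 1\to\Y^\sharp\otimes\U\to\D\xrightarrow{\ \pi\ }\X^\sharp\otimes\U\to1,\qquad \D:=(\Y\otimes\U)\times(\X\otimes\U). \]
For $a=(\eta,\kappa)\in\D$ and $s\in\X^\sharp\otimes\U$, define
\begin{gather*}
 \Fr(\eta,\kappa)=(\eta^q,\ \kappa\, b(\eta)^{\ell}),\\
 \Phi_a=\Phi_{\eta,\kappa}=\{\alpha\in\Phi:\alpha(\eta)=\kappa(\alpha^\vee)=1\},\qquad
 \Phi(s)=\{\alpha\in\Phi:s(n_\alpha\alpha^\vee)=1\}.
\end{gather*}
The automorphism $\Fr$ has finite orbits, so $\Fr^{d(\tau)}$ makes sense for $\tau\in\Gamma$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item The automorphism $\Fr$ commutes with $W$ and $\phi$, and acts on $\Y^\sharp\otimes\U$ by the $q$-th power. Moreover $\pi\circ\Fr=\pi$ and $\Phi_{\Fr(a)}=\Phi_a$.
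\item Let $a=(\eta,\kappa)$ and $s=\pi(a)$. A root $\alpha$ lies in $\Phi(s)$ if and only if there is $u_\alpha(a)\in\U$ with
\[ \alpha(\eta)=u_\alpha(a)^{n_\alpha},\qquad \kappa(\alpha^\vee)=u_\alpha(a)^{m_\alpha}. \]
This element is unique, and $u_\alpha(ax)=u_\alpha(a)\,\alpha^\sharp(x)$ for $x\in\Y^\sharp\otimes\U$. In particular,
\[ \Phi_a=\{\alpha\in\Phi(s):u_\alpha(a)=1\}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
The automorphism $\Fr$ is induced by the lattice map $(y,x)\mapsto(qy,\,x+(q-1)b(y)/n)$. This gives the first assertions of (1). The last one follows from $b(\eta)(\alpha^\vee)=\alpha(\eta)^{Q(\alpha^\vee)}$.

For (2), the identity $b(\alpha^\vee)/n=m_\alpha\alpha^\sharp$ gives $s(n_\alpha\alpha^\vee)=\kappa(\alpha^\vee)^{n_\alpha}\alpha(\eta)^{-m_\alpha}$. Since $m_\alpha$ and $n_\alpha$ are coprime, the existence and uniqueness of $u_\alpha(a)$ follow. The same identity shows that $u_\alpha(x)=\alpha^\sharp(x)$ for $x\in\Y^\sharp\otimes\U$.
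\end{proof}

\subsection{Endoscopic data}
Put $\Phi_M(s)=\Phi_M\cap\Phi(s)$.

\begin{definition}
An \emph{endoscopic datum} for $\tilde M$ is a pair $(s,\theta)$, where $s\in\X^\sharp\otimes\U$ and where $\theta\in W_M\phi$ fixes $s$ and preserves the positive roots in $\Phi_M(s)$. Its \emph{endoscopic group} $M'$ is the unramified group whose maximal torus $T'$ has cocharacter lattice $\Y^\sharp$, with roots $\Phi_M(s)^\sharp$ and Frobenius $\theta$. The datum is \emph{elliptic} if $\fa_{M'}=\fa_M$.
\end{definition}

These are the unramified endoscopic data of $M^\sharp$ for which $s$ has finite order prime to $p$. For elliptic data and large $p$, this condition can always be met after a central translation of $s$.

\begin{lemma}
Let $Z\subset\Y^\sharp\otimes\U$ be the subgroup killed by $\Phi_M(s)^\sharp$. The set
\[ C=\{a\in\pi^{-1}(s):\Phi_a\supset\Phi_M(s)\} \]
is a $Z$-torsor. It is stable under $\theta\Fr$ and fixed pointwise by $W(\Phi_M(s))$.
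\end{lemma}
\begin{proof}
By Lemma \ref{lem:D}, the only points to check are that $C$ is non-empty and that it is fixed pointwise. The reflection in a root of $\Phi_a$ fixes $a$, which gives the second point.

The simple roots of $M'$ are linearly independent and $\U$ is divisible. So there is $a\in\pi^{-1}(s)$ with $u_\alpha(a)=1$ for every simple root $\alpha$ of $\Phi_M(s)$. Then $W(\Phi_M(s))$ fixes $a$ and hence preserves $\Phi_a$. Since $\Phi_a$ contains the simple roots, it contains all of $\Phi_M(s)$.
\end{proof}

The group $Z$ is central in $M'$. We define the \emph{endoscopic space} as the contracted product
\[ M'^\natural=C\times^Z M', \]
where $\tau\in\Gamma$ acts on $C$ by $(\theta\Fr)^{d(\tau)}$. This is an $F$-variety on which $M'$ acts by conjugation. A rational point of $C$ identifies it with $M'$. For instance, $1\in C$ is rational when $s=1$.

\subsection{Correspondence of classes and transfer factors}\label{sec:corr}
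Let $\iota:T'\to T$ be the isogeny over $\bar F$ given by $\Y^\sharp\subset\Y$. The set
\[ \mathcal T=C\times^Z T'(\bar F)=\pi^{-1}(s)\times^{\Y^\sharp\otimes\U}T'(\bar F) \]
lies in $M'^\natural(\bar F)$. We extend $\iota$ to $\mathcal T$ by $[(\eta,\kappa),x]\mapsto\eta\,\iota(x)$.

A semisimple $\gamma\in M'^\natural(F)$ is conjugate under $M'(\bar F)$ to some $\gamma_T\in\mathcal T$. We say that $\delta\in M(F)$ \emph{corresponds} to $\gamma$ if it is conjugate under $M(\bar F)$ to $\iota(\gamma_T)$. We call $\gamma$ \emph{$G$-regular}, or \emph{compact}, if $\iota(\gamma_T)$ is so.

Let $\gamma$ be $G$-regular. For each $\tau\in\Gamma$ there is a unique $\theta_\tau\in W(\Phi_M(s))\theta^{d(\tau)}$ such that $\theta_\tau\theta^{-d(\tau)}\tau$ fixes $\gamma_T$. The map $\tau\mapsto\theta_\tau$ is an action on $\Y$ and on $\Y^\sharp$. It defines $F$-tori $S$ and $S^\sharp$, whose Lie algebras we identify. If $\delta$ corresponds to $\gamma$, conjugation in $M(\bar F)$ gives a unique $F$-isomorphism $S\simeq G_\delta$ taking $\iota(\gamma_T)$ to $\delta$.

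If $\gamma$ is also compact, then $\gamma_T$ is uniquely the product of a point $(\eta,\kappa)\in\pi^{-1}(s)$ and a topologically unipotent element. By uniqueness, the second factor lies in $S^\sharp(F)$, and $(\eta,\kappa)$ is fixed by every $\theta_\tau\Fr^{d(\tau)}$. Thus
\begin{equation}\label{eq:jordan}
 \gamma_T=(\eta,\kappa)\exp X,\qquad \iota(\gamma_T)=\eta\exp X,
\end{equation}
with $X\in\mathfrak s(F)$ topologically nilpotent. The invariance of $(\eta,\kappa)$ means that $\eta\in S(F)$, that $\kappa$ factors through $X_*(S)_I$, and that
\begin{equation}\label{eq:adm}
 \kappa(\sigma y-y)=b(\eta)(y)^\ell\qquad(y\in X_*(S)).
\end{equation}

\begin{definition}
Let $\delta_0\in K_M$ be $G$-regular, with centraliser $S$ and topological Jordan decomposition $\delta_0=\eta\exp X$. A character $\kappa:X_*(S)_I\to\U$ is \emph{admissible} if it satisfies \eqref{eq:adm}. We call $\delta_0$ a \emph{base point} if the reduction of $X\in\mathfrak m_\eta(\oo)$ is regular nilpotent in $\mathfrak m_\eta$.
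\end{definition}

\begin{lemma}\label{lem:base}
Every $G$-regular element of $K_M$ is stably conjugate in $M$ to a base point. If $\gamma$ is compact and $G$-regular, and $\Phi_M\cap\Phi_\eta$ is unramified, then some base point corresponds to $\gamma$.
\end{lemma}
\begin{proof}
If $\eta\exp X\in K_M$, then $M_\eta$ is reductive over $\oo$. Replacing $X$ by the point of an integral Kostant section of $\mathfrak m_\eta$ with the same invariants gives a base point.

For the second assertion, write $\theta_\sigma=w\phi$ with $w\in W_M$. By Lang's theorem there is $m\in M(\oo^\ur)$ such that $m^{-1}\sigma(m)$ normalises $T$ and represents $w$. Then $\eta_1=m\eta m^{-1}$ lies in $K_M$. The Galois action on the cocharacters of $mTm^{-1}$ is $\tau\mapsto\theta_\sigma^{d(\tau)}$. By hypothesis it agrees with $\tau\mapsto\theta_\tau$ modulo the Weyl group of $M_{\eta_1}$. So the invariants of $mXm^{-1}$ in $\mathfrak m_{\eta_1}$ are rational. They are integral and reduce to zero, and we again apply the Kostant section.
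\end{proof}

The next lemma contains all that we use about the cover. Its third part is standard \cite[\S7]{Ko86}.

\begin{lemma}\label{lem:cover}
Let $\eta\in K$ have finite order prime to $p$, and let $g\in G(F^\ur)$.
\begin{enumerate}
\item The character $b(\eta)$ factors through $\pi_1(G_\eta)$. If $g\in G_\eta(F^\ur)$, then
\[ g^{-1}\underline\eta\,g=b(\eta)(\nu_{G_\eta}(g))\;\underline\eta. \]
\item If $u\in K$ is topologically unipotent and $g^{-1}ug\in K$, then $g^{-1}\underline u\,g=\underline{g^{-1}ug}$.
\item If $g^{-1}\eta g\in K^\ur$, then $g\in G_\eta(F^\ur)K^\ur$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elements of $K^\ur$ of finite order prime to $p$ are $K^\ur$-conjugate into $\Y\otimes\U$. So in (1) and (3) we may work over $F^\ur$ and assume that $\eta\in\Y\otimes\U$.

(1) We have $b(\eta)(\alpha^\vee)=\alpha(\eta)^{Q(\alpha^\vee)}=1$ for $\alpha\in\Phi_\eta$. The two scalars to be compared are characters of $G_\eta(F^\ur)$. They are trivial on the root subgroups, because $\mathrm{SL}_2(F^\ur)$ is perfect. They agree on $T(F^\ur)$ by \eqref{eq:comm}. These subgroups generate $G_\eta(F^\ur)$.

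(2) Let $g$ be defined over $F'$, whose residue field has $N+1$ elements. The closure of the group generated by $u$ contains an element $u_1$ with $u_1^N=u$. The lifts $g^{-1}\underline{u_1}g$ and $\underline{g^{-1}u_1g}$ differ by an $N$-th root of unity. Now take $N$-th powers.

(3) Conjugate elements of $T$ are conjugate under $W$, so $g\in Z_G(\eta)(F^\ur)K^\ur$. Every component of $Z_G(\eta)$ meets $N_G(T)(\oo^\ur)$.
\end{proof}

Let $\delta_0\in K_M$ be $G$-regular and let $\kappa$ be admissible. Let $\delta\in G(F)$ be stably conjugate to $\delta_0$, with a lift $\tilde\delta\in\breve G^\sigma$. Choose $g\in G(F^\ur)$ with $\delta=g^{-1}\delta_0g$, and write $\tilde\delta=c\cdot g^{-1}\underline{\delta_0}\,g$ with $c\in\U$. Put
\begin{equation}\label{eq:Delta}
 \Delta_\kappa(\tilde\delta)=c^{\ell}\;\kappa\bigl(\nu_S(\sigma(g)g^{-1})\bigr).
\end{equation}

\begin{proposition}\label{prop:Delta}
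The number $\Delta_\kappa(\tilde\delta)$ does not depend on $g$. As a function of $\tilde\delta$, it is genuine and invariant under conjugation by $G(F)$. In particular $\delta$ is good. If $\delta_0$ is replaced by a stable conjugate $\delta_1\in K_M$, and $\kappa$ is transported, then the function is divided by $\Delta_\kappa(\underline{\delta_1})$.
\end{proposition}
\begin{proof}
Replace $g$ by $xg$, with $x\in S(F^\ur)$ and $y=\nu_S(x)$. By Lemma \ref{lem:cover}(1) and (2), $c$ is multiplied by $b(\eta)(y)^{-1}$. The second factor of \eqref{eq:Delta} is multiplied by $\kappa(\sigma y-y)$. The two changes cancel by \eqref{eq:adm}.

Genuineness is clear. For invariance, replace $g$ by $gh$ with $h\in G(F)$. A non-zero genuine invariant function can exist only on a good class. For the last assertion, write $g=g_1g_2$. The constants $c$ multiply, and
\[ \sigma(g)g^{-1}=\sigma(g_1)g_1^{-1}\cdot g_1\bigl(\sigma(g_2)g_2^{-1}\bigr)g_1^{-1}. \qedhere\]
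\end{proof}

\begin{definition}
Suppose that some element of $K_M$ corresponds to the $G$-regular element $\gamma$. Choose a base point $\delta_0$ corresponding to $\gamma$, and let $\kappa$ be given by \eqref{eq:jordan}. For $\delta\in M(F)$, the \emph{transfer factor} $\Delta(\gamma,\tilde\delta)$ is $\Delta_\kappa(\tilde\delta)$ if $\delta$ corresponds to $\gamma$, and $0$ otherwise.
\end{definition}

For the trivial cover we have $\kappa=s$, and \eqref{eq:Delta} is the usual relative transfer factor. The theorem below holds for every choice of base point; see also Remark \ref{rem:norm}.

\subsection{The set $\EE$}
From now on, $(s,\theta)$ is an elliptic datum for $\tilde M$. For $t\in Z^G_M$, put
\[ \Phi(st)=\{\alpha\in\Phi: s(n_\alpha\alpha^\vee)\,t(\alpha^\vee)^{n_\alpha}=1\}. \]

\begin{definition}
The set $\EE$ consists of the $t\in Z^G_M$ such that the projections of the coroots of $\Phi(st)$ span $\fa^G_M$.
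\end{definition}

Let $N$ be $n$ times the order of $s$. If $t\in\EE$, then $t^N$ is trivial on a finite-index subgroup of $\Lambda^G_M$ generated by projections of coroots. So $\EE$ is finite, and its elements take values in $\U$.

Extend $t\in\EE$ to a $\U$-valued character of the projection of $\Y$ to $\fa_M$. It then becomes an element of $\X\otimes\U$ fixed by $W_M$ and $\phi$, which we still call $t$. We write $st$ for $s\,\pi(1,t)$. The element $\theta$ preserves the positive roots outside $\Phi_M$, and $\Phi_M\cap\Phi(st)=\Phi_M(s)$. Hence $(st,\theta)$ is an elliptic datum for $\tilde G$. Its endoscopic group $G[t]$ has $M'$ as a standard Levi subgroup. Let $C[t]$ be the torsor attached to this datum.

Translation by $(1,t)$ commutes with $\Fr$, $W_M$ and $\phi$. For $c\in C$, Lemma \ref{lem:D} lets us write $c\,(1,t)=c'x$ with $c'\in C[t]$ and $x\in Z$. The rule $[c,m]\mapsto[c',xm]$ defines an embedding over $F$,
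\[ M'^\natural\to G[t]^\natural,\qquad \gamma\mapsto\gamma[t]. \]
On $\mathcal T$ it is induced by $(\eta,\kappa)\mapsto(\eta,\kappa t)$, so it does not change $\iota(\gamma_T)$. Finally, put
\begin{equation}\label{eq:i}
 i_{M'}(\tilde G,G[t])=[\Lambda^G_M:\Lambda^{G[t]}_{M'}]^{-1}=\lambda^G_M/\lambda^{G[t]}_{M'}.
\end{equation}

\begin{example}\label{ex:mp}
Take $G=\Sp(2r)$, $\Y=\Z^r$, $Q(y)=\sum y_i^2$ and $n=2$. Then $\Y^\sharp=\Y$ embeds diagonally in $\Y\oplus\X$, and $\pi(\eta,\kappa)=\kappa\eta^{-1}$. Let $M$ have $a$ general linear factors. Let $\theta=1$, and let $s\in\{\pm1\}^r$ be trivial on those factors.

The rational point $(s,1)\in C$ identifies $M'^\natural$ with $M'$, and the correspondence becomes $\gamma_T\mapsto s\gamma_T$. We have $\Lambda^G_M=\Z^a$ and $\EE=\{\pm1\}^a$. Since $(s,t)=(st,1)(t,t)$, we get $\gamma[t]=t\gamma$. The group $G[t]$ is a product of two odd orthogonal groups. Each non-trivial factor contributes $\frac12$ to \eqref{eq:i} if the corresponding orthogonal factor of $M'$ is trivial, and $1$ otherwise. These are the correspondence, the index set, the twist and the coefficients of \cite{Li12}.
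\end{example}

\section{Weighted orbital integrals and stabilised functions}\label{sec:state}
\subsection{Definitions}
Let $f_K$ be the anti-genuine function supported on the inverse image of $K$ with $f_K(\underline x)=1$ for $x\in K$. For a good $G$-regular $\delta\in M(F)$, put
\[ r^{\tilde G}_{\tilde M}(\tilde\delta)=|D^G(\delta)|^{1/2}\int_{G_\delta(F)\backslash G(F)}f_K(x^{-1}\tilde\delta x)\,v^G_M(x)\,dx, \]
where $D^G$ is the Weyl discriminant. For $\delta_0\in K_M$ and $\kappa$ admissible, put
\[ r^{\tilde G}_{\tilde M}(\delta_0,\kappa)=\sum_\delta\Delta_\kappa(\tilde\delta)\,r^{\tilde G}_{\tilde M}(\tilde\delta). \]
Here $\delta$ runs over the $M(F)$-classes in the stable class of $\delta_0$ in $M$. The \emph{endoscopic weighted orbital integral} is
\[ r^{\tilde G}_{M'}(\gamma)=\sum_{\delta\in M(F)/\mathrm{conj}}\Delta(\gamma,\tilde\delta)\,r^{\tilde G}_{\tilde M}(\tilde\delta)=r^{\tilde G}_{\tilde M}(\delta_0,\kappa). \]

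Suppose that no element of $K_M$ corresponds to $\gamma$. By the Iwasawa decomposition, no $\delta$ corresponding to $\gamma$ is conjugate under $G(F)$ into $K$. All the integrands then vanish identically, and we put $r^{\tilde G}_{M'}(\gamma)=0$.

For an unramified group $H$ with a Levi subgroup $R$, Arthur \cite[5.1]{Ar02} defines by recursion a stabilised function $s^H_R$ on the $H$-regular elements of $R(F)$. The same symbol denotes its analogue on the Lie algebra \cite{Wa09}.

We extend $s^H_{M'}$ to the space $H^\natural$, for $H=G[t]$, as follows. Let $H^+=(H\times T')/Z_H$, with the centre embedded antidiagonally. This is a connected unramified group. By Lang's theorem, $\theta\Fr$ fixes some $a_0\in\pi^{-1}(st)$. For $c\in C[t]$, write $c=a_0x_c$ with $x_c\in\Y^\sharp\otimes\U$. Then $[c,h]\mapsto(h,x_c)$ is an $F$-embedding of $H^\natural$ as a coset of $H$ in $H^+$. If $\gamma$ is $G$-regular, the image of $\gamma[t]$ is $H^+$-regular. It lies in the Levi subgroup $M'^+=(M'\times T')/Z_H$, and we put
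\[ s^{G[t]}_{M'}(\gamma[t])=s^{H^+}_{M'^+}(\gamma[t]). \]
The results of \S\ref{sec:stab} show that this depends neither on $a_0$ nor on the extension of $t$ to $\Y$. They also show that it is Arthur's function for $H$ when $C[t]$ has a rational point.

\subsection{Statement of the weighted fundamental lemma}
\begin{theorem}\label{thm:main}
Let $\tilde G$ be a Brylinski--Deligne cover as in \S\ref{sec:not}, with $p$ large. Let $(s,\theta)$ be an elliptic endoscopic datum for the Levi subgroup $\tilde M$. For every $G$-regular $\gamma\in M'^\natural(F)$,
\[ r^{\tilde G}_{M'}(\gamma)=\sum_{t\in\EE} i_{M'}(\tilde G,G[t])\;s^{G[t]}_{M'}(\gamma[t]). \]
\end{theorem}

The proof is completed in \S\ref{sec:proof}.

\section{Endoscopy on Lie algebras}\label{sec:lie}
\subsection{The standard lemma, with a character}
Let $L$ be reductive over $\oo$, and let $R$ be a Levi subgroup over $\oo$. Let $X\in\mathfrak r(\oo)$ be $L$-regular, with centraliser $S$, and assume that its reduction is regular nilpotent in $\mathfrak r$. Let $\kappa$ and $z$ be characters of $X_*(S)_I$ and $\pi_1(L)$ respectively, such that $\kappa(\sigma y-y)=z(y)$ for all $y$. Then
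\begin{equation}\label{eq:chi}
 \chi(g)=z(\nu_L(g))^{-1}\,\kappa\bigl(\nu_S(\sigma(g)g^{-1})\bigr)
\end{equation}
is a well-defined function on $(S\backslash L)(F)$. Put
\[ r^L_R(X,\kappa)=|D^L(X)|^{1/2}\int_{(S\backslash L)(F)}\chi(g)\,\one_{\mathfrak l(\oo)}(g^{-1}Xg)\,v^L_R(g)\,dg. \]

The subsystems
\[ \Psi_0=\{\alpha\in\Phi_R:\kappa(\alpha^\vee)=1\},\qquad
 \Psi_t=\{\alpha\in\Phi_L:\kappa(\alpha^\vee)\,t(\alpha^\vee)=1\}\quad(t\in Z^L_R) \]
are $\Gamma$-stable. Assume that $\fa_{\Psi_0}=\fa_R$. If $\Psi_0$ is unramified, let $R'\subset L[t]$ be the unramified groups with maximal torus $S$ and root systems $\Psi_0\subset\Psi_t$.

\begin{theorem}\label{thm:std}
Suppose that $z=1$.
\begin{enumerate}
\item If $\Psi_0$ is not unramified, then $r^L_R(X,\kappa)=0$.
\item If $\Psi_0$ is unramified, then
\[ r^L_R(X,\kappa)=\sum_{t\in Z^L_R,\ \fa_{\Psi_t}=\fa_L}
 \frac{[Z^\Gamma_{\widehat{R'}}:Z^\Gamma_{\hat R}]}{[Z^\Gamma_{\widehat{L[t]}}:Z^\Gamma_{\hat L}]}\;s^{L[t]}_{R'}(X). \]
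\end{enumerate}
\end{theorem}

Part (1) is in \cite[pp.~154--155]{Wa09}. Part (2) is the weighted fundamental lemma for Lie algebras \cite[Theorem 16.6]{HD}; for the passage to characteristic zero, see \cite[\S1.14]{HD} and \cite{Wa09b,CHL}.

We have written the transfer factor as $\chi$. Indeed, $X$ is conjugate under $R_{\mathrm{ad}}(\oo)$ to a point of an integral Kostant section, and the normalised factor equals $1$ at such points (\cite{Ko99}, \cite[\S1.11]{Ngo}). Replacing $\kappa$ by $\kappa^{-1}$ leaves the right side unchanged, so the sign convention for the factor plays no role.

\begin{lemma}\label{lem:sc}
For arbitrary $z$, we have $r^L_R(X,\kappa)=r^{L_\SC}_{R_\SC}(X_\SC,\kappa_\SC)$. Here $X_\SC$ is the component of $X$ in the derived algebra, and $\kappa_\SC$ is the restriction of $\kappa$ to the coroot lattice. The character $\kappa_\SC$ is $\Gamma$-invariant.
\end{lemma}
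\begin{proof}
The invariance holds because $z$ kills the coroots. The varieties $S_\SC\backslash L_\SC$ and $S\backslash L$ are equal. The integrands agree, since $\nu_L$ vanishes on the image of $L_\SC(F^\ur)$ and the central component of $X$ is integral.

It remains to compare the measures. The isogenies $L_\SC\times Z_L^0\to L$ and $S_\SC\times Z_L^0\to S$ have degree prime to $p$. So they induce isomorphisms on the Lie algebras of the integral models, where for tori we take connected N\'eron models. They therefore induce isogenies of the special fibres, and these preserve the number of rational points. Thus the normalised Haar measures are given by matching invariant forms, with the same constants. The factors $Z_L^0$ cancel in the quotient.
\end{proof}

At a topologically nilpotent element, a stabilised function depends only on the simply connected cover of the derived group. This is \cite[5.7]{Wa09}, and it also follows by recursion from the lemma. So the following notation is legitimate. Let $\Psi$ be a $\Gamma$-stable subsystem and $\Psi_0$ an unramified Levi subsystem of it. Let $H\supset H_0$ be unramified groups with these root systems, and put
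\[ \bs(\Psi,\Psi_0)=s^H_{H_0}(X)/\lambda^H_{H_0}. \]
This number depends only on the two root systems, their Galois action, and the values $\alpha(X)$ for $\alpha\in\Psi$.

\begin{corollary}\label{cor:std}
Let $z$ be arbitrary. If $\Psi_0$ is not unramified, then $r^L_R(X,\kappa)=0$. Otherwise
\[ r^L_R(X,\kappa)=\lambda^L_R\sum_{t\in Z^L_R,\ \fa_{\Psi_t}=\fa_L}\bs(\Psi_t,\Psi_0). \]
\end{corollary}
\begin{proof}
By Lemma \ref{lem:sc} we may assume that $z=1$. This does not affect whether $\Psi_0$ is unramified, because $I$ acts through $W(\Phi_R)$, which acts faithfully on the coroot lattice.

By \eqref{eq:Z}, the map $Z^\Gamma_{\hat R}/Z^\Gamma_{\hat L}\to Z^\Gamma_{\widehat{R'}}/Z^\Gamma_{\widehat{L[t]}}$ is dual to the inclusion $\Lambda^{L[t]}_{R'}\subset\Lambda^L_R$. So it is surjective, with kernel of order $[\Lambda^L_R:\Lambda^{L[t]}_{R'}]$. By surjectivity, the coefficient in Theorem \ref{thm:std} is the inverse of this order, namely $\lambda^L_R/\lambda^{L[t]}_{R'}$.
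\end{proof}

\subsection{The non-standard lemma}
Let $G_1$ and $G_2$ be simply connected unramified groups. Let $j$ be a $\Gamma$-equivariant isomorphism between their rational cocharacter spaces. Assume that $j$ matches the coroots bijectively up to factors in $\Q_{>0}\cap\Z_p^\times$, and that its transpose matches the associated roots in the same way. Let $M_1$ and $M_2$ be corresponding Levi subgroups, and write $\mathcal R(\cdot)$ for coroot lattices. The following is \cite[Theorem 17.9]{HD}, transferred to characteristic zero as above. The constant is that of \cite[3.7]{Wa09} and its erratum; see also \cite[\S5.3]{Li12}.

\begin{theorem}\label{thm:ns}
Let $X_i\in\mathfrak m_i(F)$ be corresponding $G_i$-regular elements. If the measures on the spaces $\fa^{G_i}_{M_i}$ correspond under $j$, then
\[ s^{G_1}_{M_1}(X_1)=\frac{[\mathcal R(G_2)^\Gamma:j\mathcal R(G_1)^\Gamma]}{[\mathcal R(M_2)^\Gamma:j\mathcal R(M_1)^\Gamma]}\;s^{G_2}_{M_2}(X_2). \]
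The brackets denote generalised indices of commensurable lattices.
\end{theorem}

\begin{corollary}\label{cor:ns}
Let $S$ be a maximal torus of $G$, and let $\Psi_0\subset\Psi\subset\Phi$ be as in the definition of $\bs$. Then $\bs(\Psi,\Psi_0)=\bs(\Psi^\sharp,\Psi_0^\sharp)$.
\end{corollary}
\begin{proof}
Apply the theorem to the groups with root systems $\Psi$ and $\Psi^\sharp$, with $j$ the identity. The factors are the numbers $1/n_\alpha$, which are prime to $p$. Computed in the bases of simple coroots, the constant is $\prod n_\alpha^{-1}$. The product runs over the Galois orbits of simple roots of $\Psi$ outside $\Psi_0$. It equals $\lambda^{G_1}_{M_1}/\lambda^{G_2}_{M_2}$.
\end{proof}

\section{Descent of the endoscopic data}\label{sec:data}
\subsection{Centralisers in the endoscopic groups}
Let $\gamma$ be compact and $G$-regular, with $(\eta,\kappa)$ and $X$ as in \eqref{eq:jordan}. Put
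\begin{equation}\label{eq:psi0}
 \Psi_0=\Phi_M\cap\Phi_{\eta,\kappa},\qquad
 \Phi_{\eta,\kappa t}=\{\alpha\in\Phi_\eta:\kappa(\alpha^\vee)\,t(\alpha^\vee)=1\}\quad(t\in Z^G_M).
\end{equation}
These subsystems are $\Gamma$-stable, and $\Phi_M\cap\Phi_{\eta,\kappa t}=\Psi_0$. By the formula for $s(n_\alpha\alpha^\vee)$ in the proof of Lemma \ref{lem:D}, we have $\Phi_{\eta,\kappa t}\subset\Phi(st)$.

\begin{lemma}\label{lem:cent}
Let $t\in\EE$. The topological Jordan decomposition of $\gamma[t]$ in $G[t]^+$ has the form $\epsilon\exp X$. The root systems of $G[t]^+_\epsilon$ and $M'^+_\epsilon$ are $\Phi_{\eta,\kappa t}^\sharp$ and $\Psi_0^\sharp$ respectively. The quasi-split inner form of $M'^+_\epsilon$ is unramified if and only if $\Psi_0$ is unramified.
\end{lemma}
\begin{proof}
Write $(\eta,\kappa t)=cx$ with $c\in C[t]$ and $x\in\Y^\sharp\otimes\U$. Its image in $G[t]^+$ is $(x,x_c)$, which has finite order prime to $p$. So it is a conjugate of $\epsilon$. The root $\alpha^\sharp$ takes on it the value $\alpha^\sharp(x)=u_\alpha(\eta,\kappa t)$. Lemma \ref{lem:D}(2) now gives the two root systems. Finally, $\tau\in I$ acts on the centraliser of $\gamma[t]$ by the Weyl element $\theta_\tau$. So it acts trivially on the based root datum of $M'^+_\epsilon$ exactly when $\theta_\tau\in W(\Psi_0)$.
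\end{proof}

\subsection{A Levi subgroup of $G_\eta$}\label{sec:R}
Let $\delta_0=\eta\exp X$ be any base point and $\kappa$ any admissible character. Define $\Psi_0$ by \eqref{eq:psi0}. Let $R$ be the Levi subgroup of $G_\eta$ containing $S$ whose roots are those vanishing on $\fa_{\Psi_0}$. Since $\fa_M\subset\fa_{\Psi_0}$, we have
\[ R\subset M_\eta,\qquad \fa_R=\fa_{\Psi_0},\qquad \Psi_0=\{\alpha\in\Phi_R:\kappa(\alpha^\vee)=1\}. \]

\begin{lemma}\label{lem:R}
One can conjugate $(\delta_0,\kappa)$ by an element of $M_\eta(F)$, without changing $\Delta_\kappa$, so that $R$ is defined over $\oo$, the element $X$ lies in $\mathfrak r(\oo)$, and its reduction is regular nilpotent in $\mathfrak r$.
\end{lemma}
\begin{proof}
Choose a parabolic subgroup $P=RU$ of $M_\eta$. It extends over $\oo$, and then has a Levi factor over $\oo$ of the form $uRu^{-1}$, with $u\in U(F)$. The element $X_1=uXu^{-1}$ is the projection of $X\in\mathfrak p(\oo)$ to this factor, so it is integral.

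The reduction of $X$ lies in the nilradical of a Borel subalgebra of $\mathfrak p$. All its simple root components are non-zero, because it is regular. Hence its projection is regular nilpotent in the Levi factor.

Put $\delta_1=\eta\exp X_1\in K_M$. Since $\nu_{G_\eta}(u)=0$, Lemma \ref{lem:cover} gives $u\,\underline{\delta_0}\,u^{-1}=\underline{\delta_1}$. So $\Delta_\kappa(\underline{\delta_1})=1$, and we conclude by Proposition \ref{prop:Delta}.
\end{proof}

We make this replacement from now on. The new $\delta_0$ lies in $K_M$, but it need not be a base point.

\section{Descent of the orbital integrals}\label{sec:desc}
\subsection{The combinatorial constants}
Let $\mathcal L^{G_\eta}(R)$ be the set of Levi subgroups of $G_\eta$ containing $R$. For $L$ in this set, consider the orthogonal projection $\fa^L_R\to\fa^G_M$. Arthur's constant $d^G_R(M,L)$ is the absolute value of its determinant if it is bijective, and is $0$ otherwise. The projection sends $\Lambda^L_R$ into $\Lambda^G_M$. It thus induces a map $Z^G_M\to Z^L_R$, which preserves the values $t(\alpha^\vee)$ for $\alpha\in\Phi_L$.

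\begin{lemma}\label{lem:d}
If $d^G_R(M,L)\ne0$, then $Z^G_M\to Z^L_R$ is surjective, and its kernel has order
\[ d^G_R(M,L)\,\lambda^L_R/\lambda^G_M. \]
\end{lemma}
\begin{proof}
The lattice $\Lambda^L_R$ maps isomorphically onto a sublattice of $\Lambda^G_M$ of covolume $d^G_R(M,L)\lambda^L_R$.
\end{proof}

The lemma holds for any unramified group in place of $G$. We also need Arthur's descent formula for weights (\cite[Proposition 7.1]{Ar88a}, \cite[\S8]{Ar88b}; compare \cite[4.4]{Wa09}). There are parabolic subgroups $P_L=LU_L$ of $G_\eta$ such that
\begin{equation}\label{eq:weight}
 v^G_M(x)=\sum_{L\in\mathcal L^{G_\eta}(R)}d^G_R(M,L)\,v_R^{P_L}(x)\qquad(x\in G_\eta(F)).
\end{equation}
Here $v_R^{P_L}(luk)=v^L_R(l)$ for $l\in L(F)$, $u\in U_L(F)$ and $k\in G_\eta(\oo)$.

\subsection{Descent of the endoscopic integral}
Keep the notation of \S\ref{sec:R}, and put $z=b(\eta)^\ell$. This is a character of $\pi_1(G_\eta)$, and hence of $\pi_1(L)$ for every $L\in\mathcal L^{G_\eta}(R)$. By \eqref{eq:adm}, the pair $(\kappa,z)$ is of the kind considered in \S\ref{sec:lie}.

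\begin{proposition}\label{prop:inst}
We have
\[ r^{\tilde G}_{\tilde M}(\delta_0,\kappa)=\sum_{L\in\mathcal L^{G_\eta}(R)}d^G_R(M,L)\;r^L_R(X,\kappa). \]
In particular, the left side vanishes unless $\Psi_0$ is unramified.
\end{proposition}
\begin{proof}
For $g\in(S\backslash G)(F)$, put $\varphi(g)=\Delta_\kappa(\tilde\delta)f_K(\tilde\delta)$, where $\tilde\delta\in\breve G^\sigma$ is any lift of $g^{-1}\delta_0g$. The $G(F)$-orbits in $(S\backslash G)(F)$ correspond to the $M(F)$-classes in the stable class of $\delta_0$. Since $\Delta_\kappa$ is invariant under conjugation,
\begin{equation}\label{eq:unfold}
 r^{\tilde G}_{\tilde M}(\delta_0,\kappa)=|D^G(\delta_0)|^{1/2}\int_{(S\backslash G)(F)}\varphi(g)\,v^G_M(g)\,dg.
\end{equation}
The integrand is invariant under $K$. So the integral is a sum over $K$-orbits, each weighted by the inverse of the volume of its stabiliser. We proceed in three steps.

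\emph{The support.} Suppose that $\varphi(g)\neq0$. Then $g^{-1}\eta g\in K$. By Lemma \ref{lem:cover}(3), $g=hk$ with $h\in G_\eta(F^\ur)$ and $k\in K^\ur$. Since $\sigma(g)g^{-1}\in S(F^\ur)$, we have
\[ \sigma(k)k^{-1}\in G_\eta(F^\ur)\cap K^\ur=G_\eta(\oo^\ur). \]
By Lang's theorem for the connected group $G_\eta$, we may arrange that $k\in K$. Thus every $K$-orbit in the support meets $(S\backslash G_\eta)(F)$.

If $k\in K$ carries one point of $(S\backslash G_\eta)(F)$ to another, then $k\in G_\eta(\oo)$. So the $K$-orbits in question correspond bijectively to $G_\eta(\oo)$-orbits, with the same stabilisers. We may therefore replace $(S\backslash G)(F)$ by $(S\backslash G_\eta)(F)$ in \eqref{eq:unfold}.

\emph{The integrand.} Let $h\in(S\backslash G_\eta)(F)$ and $\delta=h^{-1}\delta_0h$. Then $\delta\in K$ if and only if $h^{-1}Xh\in\mathfrak g_\eta(\oo)$. In that case, Lemma \ref{lem:cover}(1) and (2) give
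\[ \underline\delta=b(\eta)(\nu_{G_\eta}(h))^{-1}\;h^{-1}\underline{\delta_0}\,h. \]
Comparing \eqref{eq:Delta} with \eqref{eq:chi}, we obtain $\varphi(h)=\chi(h)$. Also $|D^G(\delta_0)|=|D^{G_\eta}(X)|$. Hence
\[ r^{\tilde G}_{\tilde M}(\delta_0,\kappa)=|D^{G_\eta}(X)|^{1/2}\int_{(S\backslash G_\eta)(F)}\chi(h)\,\one_{\mathfrak g_\eta(\oo)}(h^{-1}Xh)\,v^G_M(h)\,dh. \]

\emph{Parabolic descent.} Choose representatives $r$ for the $R(F)$-orbits in $(S\backslash R)(F)$. They also represent the orbits for $G_\eta$ and for each $L$. On the orbit of $r$, write $h=rx$ with $x\in G_\eta(F)$, and insert \eqref{eq:weight}. In the term indexed by $L$, write $x=luk$. Since $\nu_{G_\eta}$ kills $u$ and $k$, we have $\chi(rluk)=\chi(rl)$.

Put $X'=(rl)^{-1}X(rl)\in\mathfrak l(F)$. The change of variables $u\mapsto u^{-1}X'u-X'$ gives
\[ |D^{G_\eta}(X)|^{1/2}\int_{U_L(F)}\one_{\mathfrak g_\eta(\oo)}(u^{-1}X'u)\,du=|D^L(X)|^{1/2}\,\one_{\mathfrak l(\oo)}(X'). \]
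Integrating over $l$ and summing over $r$ yields $r^L_R(X,\kappa)$. This proves the formula. The last assertion follows from Corollary \ref{cor:std}.
\end{proof}

\subsection{Descent of the stabilised functions}\label{sec:stab}
The following result concerns linear groups only. It is \cite[6.1, 6.4]{Wa09}, in the form used in \cite[\S7.3]{Li12}.

\begin{theorem}\label{thm:stab}
Let $H$ be unramified, let $H_0$ be a Levi subgroup, and let $\gamma\in H_0(F)$ be $H$-regular. If $\gamma$ is not compact, then $s^H_{H_0}(\gamma)=0$.

Otherwise write $\gamma=\epsilon\exp X$, and choose $\gamma$ in its stable class so that $R'=H_{0,\epsilon}$ is quasi-split. If $R'$ is not unramified, then $s^H_{H_0}(\gamma)=0$. If it is unramified, then
\[ s^H_{H_0}(\gamma)=\sum_{L'} d^H_{R'}(H_0,L')\,
 \bigl[Z^\Gamma_{\widehat{H_0}}\cap Z^\Gamma_{\widehat{L'}}:Z^\Gamma_{\hat H}\bigr]^{-1}\,s^{L'}_{R'}(X), \]
where $L'$ runs over the elements of $\mathcal L^{H_\epsilon}(R')$ with $d^H_{R'}(H_0,L')\ne0$.
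\end{theorem}

The index in this formula is the order of the kernel of $Z^H_{H_0}\to Z^{L'}_{R'}$. By Lemma \ref{lem:d}, the formula therefore reads
\begin{equation}\label{eq:stab}
 s^H_{H_0}(\gamma)/\lambda^H_{H_0}=\sum_{L'}s^{L'}_{R'}(X)/\lambda^{L'}_{R'}.
\end{equation}
In particular, for compact $\gamma$ the left side depends only on the root systems of $H$ and $H_0$, the Galois action defined by the centraliser of $\gamma$, and the values of the roots on $\gamma$.

Return to a compact $G$-regular $\gamma\in M'^\natural(F)$. For $\Psi\supset\Psi_0$, let $\fa^\Psi_{\Psi_0}$ be the orthogonal complement of $\fa_\Psi$ in $\fa_{\Psi_0}$. Let $E^{\mathrm{st}}$ be the set of pairs $(t,\Psi)$ such that
\begin{itemize}
\item $t\in\EE$;
\item $\Psi$ is a Levi subsystem of $\Phi_{\eta,\kappa t}$ containing $\Psi_0$;
\item the projection $\fa^\Psi_{\Psi_0}\to\fa^G_M$ is bijective.
\end{itemize}

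\begin{proposition}\label{prop:st}
The right side of Theorem \ref{thm:main} vanishes unless $\gamma$ is compact and $\Psi_0$ is unramified. In that case it equals
\[ \lambda^G_M\sum_{(t,\Psi)\in E^{\mathrm{st}}}\bs(\Psi^\sharp,\Psi_0^\sharp). \]
\end{proposition}
\begin{proof}
Apply Theorem \ref{thm:stab} to $\gamma[t]\in M'^+(F)\subset G[t]^+(F)$. This element is compact exactly when $\gamma$ is. By Lemma \ref{lem:cent}, the groups $L'$ have root systems $\Psi^\sharp$, where $\Psi$ runs over the Levi subsystems of $\Phi_{\eta,\kappa t}$ containing $\Psi_0$.

Passing from $G[t]$ to $G[t]^+$ only enlarges the centre, and $\fa^{G[t]}_{M'}=\fa^G_M$ by ellipticity. So the non-vanishing of Arthur's constant is the third condition defining $E^{\mathrm{st}}$. Now use \eqref{eq:stab} and \eqref{eq:i}.
\end{proof}

\subsection{The two sets of indices}
Suppose that a base point corresponds to $\gamma$, and let $R$ be as in \S\ref{sec:R}. For $L\in\mathcal L^{G_\eta}(R)$ and $t\in Z^G_M$, put $\Psi_{L,t}=\Phi_L\cap\Phi_{\eta,\kappa t}$. Let
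\[ E^{\mathrm{inst}}=\{(t,L)\in Z^G_M\times\mathcal L^{G_\eta}(R):\ d^G_R(M,L)\ne0,\ \fa_{\Psi_{L,t}}=\fa_L\}. \]

\begin{lemma}\label{lem:bij}
The map $(t,L)\mapsto(t,\Psi_{L,t})$ is a bijection from $E^{\mathrm{inst}}$ onto $E^{\mathrm{st}}$.
\end{lemma}
\begin{proof}
Let $(t,L)\in E^{\mathrm{inst}}$ and put $\Psi=\Psi_{L,t}$. This is the set of roots of $\Phi_{\eta,\kappa t}$ vanishing on $\fa_L$. So it is a Levi subsystem, and it contains $\Psi_0$. The space $\fa^\Psi_{\Psi_0}=\fa^L_R$ projects bijectively onto $\fa^G_M$. It is spanned by the projections of the coroots of $\Psi$, and $\Psi\subset\Phi(st)$. Hence $t\in\EE$ and $(t,\Psi)\in E^{\mathrm{st}}$. The map is injective because $\fa_L=\fa_\Psi$ determines $L$.

Conversely, let $(t,\Psi)\in E^{\mathrm{st}}$. Let $L$ be the Levi subgroup of $G_\eta$ whose roots are those vanishing on $\fa_\Psi$. It contains $R$, since $\fa_\Psi\subset\fa_R$. We have $\fa_\Psi\subset\fa_L$ by construction, and the reverse inclusion holds because $\Psi\subset\Phi_L$. As $\Psi$ is a Levi subsystem, it follows that $\Psi_{L,t}=\Psi$. Thus $(t,L)\in E^{\mathrm{inst}}$.
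\end{proof}

\section{Comparison of the two sides}\label{sec:comp}
\subsection{End of the proof}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\gamma$ is not compact, or that $\Psi_0$ is not unramified. The right side is zero by Proposition \ref{prop:st}. The left side is zero by definition if no element of $K_M$ corresponds to $\gamma$, and by Proposition \ref{prop:inst} otherwise.

Now let $\gamma$ be compact and $\Psi_0$ unramified. Since $\Psi_0\subset\Phi_M\cap\Phi_\eta$, Lemma \ref{lem:base} provides a base point corresponding to $\gamma$. Proposition \ref{prop:inst} and Corollary \ref{cor:std} give
\[ r^{\tilde G}_{M'}(\gamma)=\sum_{L\in\mathcal L^{G_\eta}(R)}d^G_R(M,L)\,\lambda^L_R
 \sum_{\bar t\in Z^L_R,\ \fa_{\Psi_{\bar t}}=\fa_L}\bs(\Psi_{\bar t},\Psi_0). \]
Fix $L$ with $d^G_R(M,L)\ne0$. By Lemma \ref{lem:d}, each $\bar t$ has exactly $d^G_R(M,L)\lambda^L_R/\lambda^G_M$ preimages $t\in Z^G_M$. For each of them, $\Psi_{\bar t}=\Psi_{L,t}$. Therefore
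\[ r^{\tilde G}_{M'}(\gamma)=\lambda^G_M\sum_{(t,L)\in E^{\mathrm{inst}}}\bs(\Psi_{L,t},\Psi_0)
 =\lambda^G_M\sum_{(t,\Psi)\in E^{\mathrm{st}}}\bs(\Psi^\sharp,\Psi_0^\sharp), \]
where the second equality uses Lemma \ref{lem:bij} and Corollary \ref{cor:ns}. By Proposition \ref{prop:st}, this is the right side of the theorem.
\end{proof}

\begin{remark}\label{rem:norm}
Let $\Psi_0$ be unramified, and apply the theorem with $\tilde M$ in place of $\tilde G$. The right side is the stable orbital integral $\bs(\Psi_0,\Psi_0)$, which is positive. A change of base point multiplies $\Delta(\gamma,\cdot)$ by a constant, so that constant must be $1$. For the same reason, $\Delta(\gamma,\cdot)$ is the only multiple of \eqref{eq:Delta} that satisfies the unweighted identity on $\tilde M$. If $\Psi_0$ is not unramified, both sides of the theorem vanish for any normalisation.
\end{remark}

\subsection{Two consequences}
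\begin{corollary}\label{cor:inv}
Let $\delta\in K_M$ be good, $G$-regular and elliptic in $M$. Let $\delta_0$ be a base point in its stable class, and let $h$ be the number of $M(F)$-classes in this stable class. There are admissible characters $\kappa_1,\dots,\kappa_h$ such that
\[ r^{\tilde G}_{\tilde M}(\tilde\delta)=\frac1h\sum_{j=1}^h\Delta_{\kappa_j}(\tilde\delta)^{-1}\,r^{\tilde G}_{\tilde M}(\delta_0,\kappa_j). \]
Each $r^{\tilde G}_{\tilde M}(\delta_0,\kappa_j)$ either vanishes or equals the right side of Theorem \ref{thm:main} for some elliptic datum and some $\gamma$.
\end{corollary}
\begin{proof}
Commutators in $\breve G$ are invariant under conjugation, so $\delta_0$ is good. By Lemma \ref{lem:cover}, $b(\eta)^\ell$ is then trivial on $\nu_S(S(F))$. This subgroup is the kernel of $\sigma-1$ on $X_*(S)_I$ \cite[\S7]{Ko97}. Since $\U$ is divisible, \eqref{eq:adm} has a solution $\kappa$.

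The map $g\mapsto\nu_S(\sigma(g)g^{-1})$ identifies the $M(F)$-classes in the stable class with a subgroup $A$ of $H^1(F,S)=(X_*(S)_\Gamma)_{\mathrm{tors}}$. Its order $h$ is prime to $p$. Extend the $h$ characters of $A$ to $\U$-valued characters of $X_*(S)_\Gamma$, and let the $\kappa_j$ be their products with $\kappa$. The formula is then Fourier inversion on $A$.

Suppose that $r^{\tilde G}_{\tilde M}(\delta_0,\kappa_j)\neq0$. By Proposition \ref{prop:inst}, the associated $\Psi_0$ is unramified. Identify $S$ with $T$ by conjugation in $M(\bar F)$, and put $s=\pi(\eta,\kappa_j)$. By Lemma \ref{lem:D}, $s$ is $\Gamma$-invariant, and $I$ acts through $W(\Psi_0)\subset W(\Phi_M(s))$. Modify the action of $\sigma$ by an element of $W(\Phi_M(s))$ so that it preserves the positive roots of $\Phi_M(s)$. This gives a datum $(s,\theta)$. It is elliptic, since $\fa_M\subset\fa_{M'}\subset\fa_S=\fa_M$.

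The torus $S^\sharp$ embeds in the quasi-split group $M'$ \cite[Corollary 2.2]{Ko82}. This embedding carries $(\eta,\kappa_j)\exp X$ to a point $\gamma\in M'^\natural(F)$, and $r^{\tilde G}_{M'}(\gamma)=r^{\tilde G}_{\tilde M}(\delta_0,\kappa_j)$.
\end{proof}

Finally, let $G=\GL(r)$ with $Q(\alpha^\vee)=\pm1$. This includes the Kazhdan--Patterson covers of every degree. Let $\mu_n^M$ be the $n$-torsion subgroup of the centre of $M$. Let $r^G_M$ be the weighted orbital integral of $\one_K$ on the linear group.

\begin{corollary}\label{cor:kp}
Let $x\in M(F)$ be compact, with $x^n$ $G$-regular. Let $\delta_0$ be a base point conjugate to $x^n$ in $M(F)$. With the same measure on $\fa^G_M$ on both sides,
\[ r^{\tilde G}_{\tilde M}(\underline{\delta_0})=\sum_{\zeta\in\mu_n^M/\mu_n^G}r^G_M(\zeta x). \]
\end{corollary}
\begin{proof}
Here $n_\alpha=n$ and $m_\alpha=\pm1$. Take $s=1$ and $\theta=1$. Multiplication by $n$, from $\Y$ to $\Y^\sharp$, defines a central isogeny $G\to G^\sharp$. The image $\gamma$ of $x$ corresponds to $x^n$. Stable conjugacy in $M$ is ordinary conjugacy, so $r^{\tilde G}_{M'}(\gamma)$ is the left side.

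The subsystems $\Phi(st)$ are root systems of Levi subgroups containing $M$, so $\EE=\Hom(\Lambda^G_M,\mu_n)$. This group is identified with $\mu_n^M/\mu_n^G$ by $\alpha(\zeta)=t(\alpha^\vee)^{m_\alpha}$. By Lemma \ref{lem:D}, the root $\alpha^\sharp$ takes the value $\alpha(\zeta x)$ on $\gamma[t]$. By \eqref{eq:stab},
\[ s^{G[t]}_{M'}(\gamma[t])/\lambda^{G[t]}_{M'}=s^G_M(\zeta x)/\lambda^G_M. \]
For $\GL(r)$ we have $s^G_M=r^G_M$. The result now follows from Theorem \ref{thm:main} and \eqref{eq:i}.
\end{proof}

\end{document}
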